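# A short proof that quantization commutes with reduction for the mixed polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leung and Wang proved that, on a Kähler manifold with a Hamiltonian torus action, the mixed-polarized distributional sections supported on a regular integral level of the moment map correspond to the holomorphic sections on the symplectic reduction. We give a short proof. The polarization equations are already elliptic on the level set, so no distribution has to be descended to the quotient. The proof uses no symplectic normal form, no Fourier expansion and no mollification.

## 1. Introduction

### The theorem

Let $(M,\omega,J)$ be a compact Kähler manifold of real dimension $2m$ with a prequantum line bundle $(L,\nabla)$. Let $T=\mathbb R^n/2\pi\mathbb Z^n$ act on $M$, preserving $\omega$ and $J$, with generating vector fields $V_1,\dots,V_n$ and invariant moment map $\mu=(\mu_1,\dots,\mu_n)$. Our convention is $d\mu_j=\omega(\cdot,V_j)$. Assume that the action lifts to $L$, and that its generators on sections are $\nabla_{V_j}+i\mu_j$. A section $u$ has *weight* $\lambda\in\mathbb Z^n$ if $(\nabla_{V_j}+i\mu_j)u=i\lambda_ju$ for all $j$.

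Put $I=\operatorname{span}(V_1,\dots,V_n)$ and $D=\ker d\mu$, so that $I\subset D$. The *mixed polarization* is
$$\mathcal P=I_{\mathbb C}\oplus(T^{0,1}M\cap D_{\mathbb C}).$$

A *distributional section* of $L$ is a continuous linear functional $u$ on $C_c^\infty(M,L^{-1})$. Its covariant derivatives are defined by
$$(\nabla_Xu)(\tau)=-u\big(\nabla_X\tau+(\operatorname{div}X)\tau\big),\tag{1}$$
where the divergence is taken with respect to $\mathrm{vol}_M=|\omega^m/m!|$. Let $\mathcal H$ be the space of those $u$ with $\nabla_Xu=0$ for every smooth complex vector field $X$ with values in $\mathcal P$. Let $\mathcal H_\lambda\subset\mathcal H$ consist of the elements supported in $\mu^{-1}(\lambda)$.

For a regular value $\lambda\in\mathbb Z^n$, put $Z=\mu^{-1}(\lambda)$ and let $\pi:Z\to M_\lambda=Z/T$ be the projection. The reduced symplectic form, line bundle and complex structure are defined [GS, §3] by
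$$\pi^*\omega_\lambda=\omega|_Z,\qquad \pi^*(L_\lambda,\nabla)=(L,\nabla)|_Z,\qquad T^{0,1}M_\lambda=d\pi(T^{0,1}M\cap D_{\mathbb C}).$$
If $T$ does not act freely on $Z$, then $M_\lambda$ is an orbifold, and $L_\lambda$ is the orbifold line bundle whose sections are the sections of $L|_Z$ of weight $\lambda$. Give $Z$ the density
$$\mathrm{vol}^\lambda=\Big|\frac{(\omega|_Z)^{m-n}}{(m-n)!}\wedge\alpha_1\wedge\dots\wedge\alpha_n\Big|,$$
where the $\alpha_j$ are connection forms with $\alpha_j(V_k)=\delta_{jk}$. Another normalization of the volume of $T$ only multiplies this density by a constant.

**Theorem** (Leung–Wang [LW, Theorems 3.2 and 3.12]).

(a) *We have $\mathcal H=\bigoplus_{\lambda\in\mathbb Z^n}\mathcal H_\lambda$, and $\mathcal H_\lambda$ is the subspace of weight $\lambda$.*

(b) *If $\lambda\in\mathbb Z^n$ is a regular value of $\mu$, then*
$$\kappa(s)(\tau)=\int_Z\langle\pi^*s,\tau\rangle\,\mathrm{vol}^\lambda$$
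*defines an isomorphism $\kappa:H^0(M_\lambda,L_\lambda)\to\mathcal H_\lambda$.*

### Previous work

Guillemin and Sternberg [GS] proved the corresponding theorem for the Kähler polarization. Baier, Florentino, Mourão and Nunes [BFMN] determined $\mathcal H$ in the toric case $n=m$. Part (b) is the main theorem of [LW], where $T$ is assumed to act freely on $Z$. The later papers [W] and [WY] cite it and study subtori acting on toric manifolds. I know of no proof of the general statement other than the one in [LW].

### What is new

The contribution is the proof. It removes or replaces three parts of the argument of [LW].

| Task | In [LW] | Here |
|---|---|---|
| Find the weight and exclude derivatives normal to $Z$ | Fourier expansion of test sections (Theorem 3.2(2), Corollary 3.3) | The zeros of $e^{2\pi ix}-1$ are simple |
| Transfer the equations from $M$ to $Z$ | Equivariant coisotropic embedding theorem and a comparison of divergences (Lemma 3.5, Theorem 3.6, Proposition 3.7) | Use the $\mu_j$ as coordinates and evaluate two densities on one basis |
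| Transfer distributions from $Z$ to $M_\lambda$ | Descent by mollification and a second comparison of divergences (Lemmas 3.8–3.10, Theorem 3.11) | Not needed, because the equations are elliptic on $Z$ |

The proof also covers the orbifold case with no extra work.

Beyond calculus and linear algebra it uses only the following standard fact, which [LW] also uses.

**Elliptic regularity** [H, Corollary 8.3.2]. *If $\Delta$ is an elliptic differential operator with smooth coefficients on an open subset of $\mathbb R^d$, then every distribution $v$ with $\Delta v=0$ is smooth.*

Some ingredients have earlier sources. The holonomy identity (5) is the Bohr–Sommerfeld argument used in [BFMN] and [LW] to locate supports. The density identity (8) is familiar from [DH]. The condition $\mathcal P+\overline{\mathcal P}=TZ\otimes\mathbb C$ is the one that defines an elliptic structure [T]. All three are proved below.

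## 2. Unwinding the definitions

**The polarization.** Put $E=D\cap JD$. Since $D$ is the symplectic orthogonal of $I$, the space $JD$ is its metric orthogonal. Hence $D=I\oplus E$. A vector $w+iJw$ with $w$ real lies in $D_{\mathbb C}$ exactly when $w\in E$. Therefore
$$\mathcal P=I_{\mathbb C}\oplus E^{0,1},\qquad \mathcal P+\overline{\mathcal P}=(\ker d\mu)_{\mathbb C}.\tag{2}$$
On the open set where $d\mu$ is onto, the $V_j$ are independent, so $\mathcal P$ is a smooth bundle of rank $m$ there.

**Holomorphic sections on the reduction.** Since $T$ is connected, pullback identifies the smooth sections of $L_\lambda$ with the smooth sections of $L|_Z$ that are parallel along $I$. By the definition of $T^{0,1}M_\lambda$, the holomorphic ones are those that are also parallel along $E^{0,1}$. So $\pi^*$ identifies $H^0(M_\lambda,L_\lambda)$ with
$$S=\{\sigma\in C^\infty(Z,L|_Z):\ \nabla_Y\sigma=0\text{ for all }Y\in\mathcal P|_Z\}.\tag{3}$$

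**Distributional sections in a chart.** Take coordinates $q$ with $\mathrm{vol}_M=\rho\,|dq|$, and a frame $e$ of $L$ with $\nabla e=\beta\otimes e$. Write $u=fe$, where $f$ is the ordinary distribution determined by $u(\phi e^{-1})=f(\rho\phi)$. Since $\rho\operatorname{div}X=\sum_k\partial_k(\rho X^k)$, formula (1) becomes the usual Leibniz rule
$$\nabla_X(fe)=\big(Xf+\beta(X)f\big)e.\tag{4}$$

## 3. Proof of the theorem

### Step 1. The equation $(\mu-\lambda)u=0$, and part (a)

Let $u\in\mathcal H$. Fix $j$, and let $R_t$ be the action of the $j$-th circle on sections of $L^{-1}$. Its generator is $\nabla_{V_j}-i\mu_j$, and $R_{2\pi}$ is the identity.

For a test section $\tau$, put $\tau_t=e^{it\mu_j}R_t\tau$. Then $\frac{d}{dt}\tau_t=\nabla_{V_j}\tau_t$, because $V_j\mu_j=0$. As $\nabla_{V_j}u=0$ and $\operatorname{div}V_j=0$, formula (1) shows that $u(\tau_t)$ is constant. Comparing $t=0$ with $t=2\pi$ gives
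$$(e^{2\pi i\mu_j}-1)\,u=0\qquad(j=1,\dots,n).\tag{5}$$

Thus $u$ is supported in $\mu^{-1}(\mathbb Z^n)$, which is a finite union of levels. Vector fields in $\mathcal P$ annihilate $\mu$, so multiplication by a smooth function of $\mu$ preserves $\mathcal H$. Using such functions to separate the levels, we get $\mathcal H=\bigoplus_\lambda\mathcal H_\lambda$.

Now let $u\in\mathcal H_\lambda$. Near $\mu^{-1}(\lambda)$, the function $e^{2\pi i\mu_j}-1$ is $\mu_j-\lambda_j$ times a nowhere vanishing smooth function. Dividing (5) by that function gives
$$(\mu_j-\lambda_j)\,u=0\qquad(j=1,\dots,n).\tag{6}$$
Hence $(\nabla_{V_j}+i\mu_j)u=i\lambda_ju$, which proves (a).

### Step 2. The map $\kappa$ is injective and takes values in $\mathcal H_\lambda$

Let $\lambda\in\mathbb Z^n$ be a regular value. Cover $Z$ by product charts $B\times W$ with coordinates $(x,y)$, where $x=\mu-\lambda$ and $B$ is a ball about $0$ in $\mathbb R^n$. Take them small enough that $L$ has a frame $e$ and $\mathcal P$ has a frame $X_1,\dots,X_m$ on each.

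Since $X_ax_j=0$, formula (4) reads $\nabla_{X_a}(fe)=(P_af)e$, where
$$P_a=\sum_k b_{ak}(x,y)\,\partial_{y_k}+c_a(x,y)$$
contains no derivative in $x$. A distributional section supported in $Z$ lies in $\mathcal H_\lambda$ if and only if $P_af=0$ for all $a$ in every such chart. For "only if", multiply $X_a$ by cutoff functions to obtain global sections of $\mathcal P$.

Let $Q_a$ be the operator on $W$ obtained from $P_a$ by setting $x=0$. It represents $\nabla_{X_a}$ on $L|_Z$. For every distribution $v$ on $W$,
$$P_a\big(\delta(x)\otimes v\big)=\delta(x)\otimes Q_av.\tag{7}$$

Next write $\mathrm{vol}_M=\rho(x,y)\,|dx\,dy|$. We claim that
$$\mathrm{vol}^\lambda=\rho(0,y)\,|dy|.\tag{8}$$
At $p\in Z$ the $V_j$ are independent and span an isotropic subspace. Complete them to a symplectic basis $N_1,V_1,\dots,N_n,V_n,F_1,\dots,F_{2m-2n}$ of $T_pM$. Then $dx_j=\omega(\cdot,V_j)$ equals $1$ on $N_j$ and $0$ on the other basis vectors. So $(V,F)$ is a basis of $T_pZ$, and
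$$\rho\,|dy|(V,F)=\mathrm{vol}_M(N,V,F)=1=\mathrm{vol}^\lambda(V,F).$$
This proves (8).

For a smooth section $\sigma$ of $L|_Z$, put $K\sigma(\tau)=\int_Z\langle\sigma,\tau\rangle\,\mathrm{vol}^\lambda$, so that $\kappa=K\circ\pi^*$. Because $\mathrm{vol}^\lambda$ is positive, $K$ is injective, and the same holds over any open set. By (8),
$$K(ve)=\big(\delta(x)\otimes v\big)e\tag{9}$$
in each chart. Equations (7) and (9) show that $K\sigma\in\mathcal H_\lambda$ if and only if $\sigma\in S$. By (3), $\kappa$ is an injective map into $\mathcal H_\lambda$.

### Step 3. The map $\kappa$ is surjective

Let $u\in\mathcal H_\lambda$, and write $u=fe$ in one of these charts. By (6), $x_jf=0$ for all $j$. This forces $f=\delta(x)\otimes v$ for some distribution $v$ on $W$.

To see this, fix $\chi\in C_c^\infty(B)$ equal to $1$ near $0$. Every test function can be written as $\phi=\phi(0,y)+\sum_jx_j\phi_j$, with $\phi_j=\int_0^1(\partial_{x_j}\phi)(tx,y)\,dt$. Each $\chi\phi_j$ is a test function, so
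$$f(\phi)=f(\chi\phi)=f\big(\chi(x)\phi(0,y)\big).$$
We may therefore take $v(\psi)=f(\chi\otimes\psi)$.

By (7), $Q_av=0$ for all $a$. Hence $\Delta v=0$, where
$$\Delta=-\sum_a\overline{Q}_aQ_a$$
and the bar conjugates the coefficients. The principal symbol of $\Delta$ at a real covector $\eta\in T^*Z$ is $\sum_a|\eta(X_a)|^2$. If this vanishes, then $\eta$ annihilates both $\mathcal P$ and $\overline{\mathcal P}$, so $\eta=0$ by (2). Thus $\Delta$ is elliptic, and $v$ is smooth.

By (9), $u=K(ve)$ in each chart. Since $K$ is injective over every open set, the smooth sections $ve$ agree on overlaps and define a section $\sigma$ of $L|_Z$. Both $u$ and $K\sigma$ vanish off $Z$, so $u=K\sigma$. By Step 2, $\sigma\in S$. Therefore $\sigma=\pi^*s$ for some $s\in H^0(M_\lambda,L_\lambda)$, and $u=\kappa(s)$. ∎

**Remark.** Compactness of $M$ was used only to make the sum in (a) finite, and integrability of $J$ was not used. So (b) also holds for noncompact $M$ and for any invariant compatible almost complex structure, with $H^0(M_\lambda,L_\lambda)$ read as the space of smooth sections annihilated by $\nabla^{0,1}$.
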